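# Periodic elliptic continued fractions: a converse to the Bacher–Flajolet theorem and an extension to all Fermat curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bacher and Flajolet proved that the Taylor coefficients of one elliptic function, the pseudo-factorials, have a Jacobi fraction with polynomial coefficients modulated with period 2. They derived it from a 2-periodic addition formula. We classify the periodic addition formulas of every period. We then prove a converse by reduction modulo primes: an elliptic function whose Jacobi fraction has this shape, with any period, must be an exponential times a quotient of two sigma functions, expanded at a torsion point. Over ℚ, the possible periods for elliptic functions are exactly 2, 3, 4, 5, 6 and 8. Finally, we extend the Bacher–Flajolet identity from the Fermat cubic to Fermat curves of every degree.

## 1. Known results and new results

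Call $f(x)=\sum\mu_mx^m/m!\in\mathbb C[[x]]$ *regular* if

$$\sum_{m\ge0}\mu_mz^m=\cfrac1{1-c_0z-\cfrac{a_1z^2}{1-c_1z-\cfrac{a_2z^2}{\ddots}}}\qquad\text{with all }a_n\neq0 .$$

By the theorem of Stieltjes and Rogers (see [BF, §5]), such an $f$ has an addition formula

$$f(x+y)=\sum_{n\ge0}\frac{a_1\cdots a_n}{n!^2}\,\psi_n(x)\psi_n(y),\qquad \psi_n=x^n+O(x^{n+1}).\tag{1}$$

We call (1) *$N$-periodic* if $\psi_{n+N}/\psi_n$ depends only on $n \bmod N$. A sequence is a *quasi-polynomial mod $N$* if it is polynomial in $n$ on each residue class mod $N$. It is *quasi-linear* if these polynomials have degree at most 1.

The main theorem of Bacher and Flajolet [BF, Theorem 5] says that the solution of $f'(x)=-f(-x)^2$, $f(0)=1$, has

$$a_n=-n^2\bigl(2-(-1)^n\bigr),\qquad c_n=-\tfrac12-(-1)^n\bigl(n+\tfrac12\bigr).\tag{2}$$

They guessed a 2-periodic addition formula and verified it by computer algebra.

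### The best previous results

Meixner [Me] classified the case $N=1$. The solutions are:

**(M)** the regular $f$ for which $a_n/n$ and $c_n$ are polynomials in $n$ of degree at most 1.

Stieltjes and Rogers found the 2-periodic examples cn and dn. Elliptic generalizations are due to D. V. and G. V. Chudnovsky (see [VA, §5.4]) and to Zhedanov. Zhedanov [Z, §3] showed that

$$f(x)=e^{\delta x}\,\frac{\sigma(t)\,\sigma(x+t+\theta)}{\sigma(t+\theta)\,\sigma(x+t)}\tag{3}$$

has, with $\theta_n=\theta+nt$, the coefficients

$$a_n=n^2\bigl(\wp(t)-\wp(\theta_n)\bigr),\qquad c_n=\delta+(n+1)\zeta(\theta_{n+1})-n\zeta(\theta_n)-(2n+1)\zeta(t).\tag{4}$$

Here $\sigma,\zeta,\wp$ are the Weierstrass functions of a discrete subgroup $\Lambda\subset\mathbb C$. They are trigonometric when $\Lambda$ has rank 1. Taking $t$ to be a torsion point gives the family

**(Z$_N$)** the functions (3) with $\Lambda$ of rank 1 or 2, $t\notin\Lambda$, $Nt\in\Lambda$, and $\theta\notin\Lambda+\mathbb Zt$.

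This family contains (2), as shown in §3. Thus examples of every period are already implicit in [Z]. Related recent work treats arrays with periodic column multipliers [H] and the combinatorics of higher Fermat curves [D]. To my knowledge, no converse has been proved for any $N\ge2$.

### New results

**Theorem 1.** *A regular $f$ has an $N$-periodic addition formula if and only if it is of type (M) or (Z$_N$). In the second case the least period, both of the addition formula and of the quasi-polynomial pair $(a_n,c_n)$, is the order of $t$ in $\mathbb C/\Lambda$.*

The new part is "only if". For $N=2$ it finds all solutions of the ansatz in [BF, §6].

The main theorem assumes nothing about the addition formula. Recall that an *elliptic function of the second kind* is a meromorphic function that is multiplied by constants under translation by a lattice. Ordinary elliptic functions are included.

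**Theorem 2.** *Let $f$ be regular, and assume one of the following.*

*(a) $f'/f$ is algebraic over a field of elliptic functions, and $a_n/n$ and $c_n$ are quasi-linear mod $N$.*

*(b) $f$ is an elliptic function of the second kind, and $a_n/n^2$ and $c_n$ are quasi-polynomials mod $N$, of arbitrary degree.*

*Then $f$ is of type (Z$_N$) with $\Lambda$ of rank 2. Conversely, every such function satisfies both (a) and (b).*

No assumption is made on the number, position or order of the poles of $f$. I do not know whether the divisibility of the quasi-polynomial $a_n$ by $n$ can be dropped.

**Corollary 3.** *The least periods of periodic addition formulas with $f\in\mathbb Q[[x]]$ are exactly $1,2,\dots,10,12$. If $f$ is also required to be an ordinary elliptic function, they are exactly $2,3,4,5,6,8$.*

The last result generalizes the identity (2) itself. It gives a branched continued fraction in the sense of [PSZ].

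**Theorem 4.** *Let $d\ge3$, and let $f'(x)=-f(-x)^{d-1}$, $f(0)=1$, so that $f(x)^d+f(-x)^d=2$. Then $\sum\mu_mz^m=F_0$, where*

$$\frac1{F_n}=1+(n+1)z+d(n+1)^2z^2F_{n+1}\qquad(n\text{ even}),$$

$$\frac1{F_n}=1-nz+\sum_{j=1}^{d-2}(-d)^{j-1}\binom{d-1}{j+1}(n+j)\frac{(n+2j-1)!}{n!}\,z^{2j}F_{n+1}\cdots F_{n+2j-1}\qquad(n\text{ odd}).$$

The case $d=3$ is the Bacher–Flajolet theorem. None of our proofs uses a computer.

## 2. Preliminaries

Put $\partial=d/dx$, $a_0=0$, $b_n=a_n/n$ for $n\ge1$, and $\omega_n=a_1\cdots a_n$. For a polynomial $Q$, let $L(Q)=(Q(\partial)f)(0)$. The polynomials defined by

$$q_0=1,\qquad q_{n+1}=(s-c_n)q_n-a_nq_{n-1}\tag{5}$$

satisfy the classical orthogonality $L(q_mq_n)=\omega_n\delta_{mn}$. The series in (1) are $\psi_n=n!\,q_n(\partial)f/\omega_n$. Hence

$$(q_m(\partial)\psi_n)(0)=n!\,\delta_{mn},\tag{6}$$

$$\psi_n'=n\psi_{n-1}+c_n\psi_n+b_{n+1}\psi_{n+1}.\tag{7}$$

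Conversely, (7) and the values $\psi_n(0)=\delta_{n0}$ determine all Taylor coefficients of all $\psi_n$. So if series $\psi_n=x^n+\cdots$ satisfy (7) with all $b_n\ne0$, then $f=\psi_0$ is regular, with coefficients $a_n=nb_n$ and $c_n$, and (1) holds.

## 3. Proof of Theorem 1

### 3.1. The two families are periodic

For (M), write $c_n=c_0+\gamma n$ and $b_{n+1}=b_1+un$. Solve
$$\rho'=1+\gamma\rho+u\rho^2,\quad \rho(0)=0,\qquad f'/f=c_0+b_1\rho,\quad f(0)=1 .$$
Then $\psi_n=f\rho^n$ satisfies (7), so (1) is 1-periodic.

For (Z$_N$) we reprove (4), because we need the $\psi_n$. The rank 1 identities follow by letting a period tend to infinity, so assume rank 2. Put

$$\psi_n=e^{\delta x}\frac{\sigma(x)^n\,\sigma(t)^{n+1}\,\sigma(x+\theta_{n+1})}{\sigma(x+t)^{n+1}\,\sigma(\theta_{n+1})}
=x^n+\bigl(\delta+\zeta(\theta_{n+1})-(n+1)\zeta(t)\bigr)x^{n+1}+\cdots .$$

All the $\psi_n$ have the same constant multipliers under $\Lambda$. With $c_n$ as in (4), the function $\psi_n'-n\psi_{n-1}-c_n\psi_n$ is $O(x^{n+1})$ at $0$ and has a pole of order at most $n+2$ at $-t$. Its quotient by $\psi_{n+1}$ is therefore elliptic with at most one simple pole, hence constant. Evaluating at $x=-t$ gives the constant

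$$(n+1)\frac{\sigma(\theta_n)\sigma(\theta_{n+2})}{\sigma(t)^2\sigma(\theta_{n+1})^2}=(n+1)\bigl(\wp(t)-\wp(\theta_{n+1})\bigr)\ne0 .$$

This proves (7) and (4). Since $Nt\in\Lambda$, the quasi-periodicity of $\sigma$ shows that $\psi_{n+N}/\psi_n$ is independent of $n$.

Define the $N$-periodic sequences

$$u_n=\wp(t)-\wp(\theta_n),\qquad v_n=\zeta(\theta_{n+1})-\zeta(\theta_n)-\zeta(t)=\frac{\wp'(\theta_n)-\wp'(t)}{2(\wp(\theta_n)-\wp(t))}.\tag{8}$$

Then (4) reads

$$a_n=n^2u_n,\qquad c_n=c_0+nv_n+(v_1+\dots+v_n).\tag{9}$$

In particular $c_n$ is quasi-linear mod $N$.

Suppose that $a_n$ and $c_n$ are also quasi-polynomials mod $M$. Their leading terms show that $(u_n,v_n)$ is $M$-periodic. This pair determines $\wp(\theta_n)$ and $\wp'(\theta_n)$, so $Mt\in\Lambda$. We show next that an $M$-periodic addition formula makes $a_n$ and $c_n$ quasi-polynomials mod $M$. This gives the assertion on least periods.

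### 3.2. A second three-term relation

Now assume that (1) is $N$-periodic, say $\psi_{r+kN}=w_r^k\psi_r$. Fix $r\in\{1,\dots,N\}$ and let $n=r+kN$. The Taylor coefficients of $x^{-n}\psi_n$ are polynomials in $k$. Comparing the coefficients of $x^n$ and $x^{n+1}$ in (7) shows that $c_n$ and $b_{n+1}$ are also polynomials in $k$. Dividing (7) by $w_r^k$ gives

$$\psi_r'+k\frac{w_r'}{w_r}\psi_r-c_n\psi_r=n\psi_{r-1}\Bigl(\frac{w_{r-1}}{w_r}\Bigr)^k+b_{n+1}\psi_{r+1}\Bigl(\frac{w_{r+1}}{w_r}\Bigr)^k .\tag{10}$$

Exponential polynomials in $k$ with distinct bases are linearly independent over the field $\mathbb C((x))$. If $w_{r-1}\ne w_r$, the two terms on the right would have to cancel. This is impossible, since they have different orders in $x$. So all the $w_r$ equal one series $w=x^N+\cdots$.

Thus (10) is a polynomial identity in $k$, and it shows that $c_n$ and $b_{n+1}$ have degree at most 1 in $k$. Extend $\psi_n$ to $n\in\mathbb Z$ by $\psi_{n+N}=w\psi_n$, and extend $b_n,c_n$ quasi-linearly. Then (7) holds for all $n\in\mathbb Z$. By linear independence of $\psi_0,\psi_1$, the extension agrees with the original $c_0$ and $b_1$.

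Write $b_n=nu_n+\beta_n$ with $u_n,\beta_n$ periodic. Write $w'/(Nw)=\lambda+\ell$ with $\lambda\in\mathbb C$ and $\ell=x^{-1}+O(x)$. The coefficient of $k$ in (10) gives a periodic sequence $v_n$ such that

$$\ell\psi_n=\psi_{n-1}+v_n\psi_n+u_{n+1}\psi_{n+1}\qquad(n\in\mathbb Z).\tag{11}$$

The series $\ell'+\ell^2$ has no pole. Define constants $\kappa,h$ by
$$\varphi:=\ell'+\ell^2-\kappa=4hx+O(x^2).$$
Expand $\varphi\psi_n=(\ell\psi_n)'-\ell\psi_n'+\ell^2\psi_n-\kappa\psi_n$ by (7) and (11). The result is a combination of $\psi_{n-1},\dots,\psi_{n+2}$ that equals $4hx^{n+1}+O(x^{n+2})$. Therefore

$$\varphi\psi_n=4h\psi_{n+1}+B_n\psi_{n+2},\tag{12}$$

and the four coefficients give

$$c_n-c_{n-1}=(n+1)v_n-(n-1)v_{n-1},\tag{13}$$
$$\beta_n-\beta_{n+1}+u_n+u_{n+1}+v_n^2=\kappa,\tag{14}$$
$$\beta_{n+1}(v_n-v_{n+1})+2u_{n+1}(v_n+v_{n+1})=4h,\tag{15}$$
$$B_n=2u_{n+1}u_{n+2}+u_{n+1}\beta_{n+2}-\beta_{n+1}u_{n+2}.\tag{16}$$

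Expanding $\varphi(\ell\psi_n)=\ell(\varphi\psi_n)$ by (11) and (12) gives

$$B_{n-1}+4hv_n=B_n+4hv_{n+1},\tag{17}$$
$$B_n(v_n-v_{n+2})=4h(u_{n+2}-u_{n+1}),\tag{18}$$
$$u_{n+1}B_{n+1}=u_{n+3}B_n.\tag{19}$$

We will use the following observation three times. *If $u_n$ and $v_n$ are constant, then $f$ is of type (M).* Indeed, $c_n$ is then linear by (13), and $\beta_n$ is constant by (14) and periodicity.

### 3.3. The case where some $u_{m+1}$ vanishes

By (11) and induction, $\psi_{m-j}/\psi_m$ is a monic polynomial of degree $j$ in $\ell$. In particular $1/w=\Delta(\ell)$ with $\deg\Delta=N$, and every $\psi_n/\psi_m$ lies in $\mathbb C[\ell,1/\Delta(\ell)]$. By (12), $\varphi$ is a rational function of $\ell$ whose finite poles are zeros of $\Delta$.

On the other hand, logarithmic differentiation of $1/w=\Delta(\ell)$ gives
$$\varphi=\ell^2-\kappa-N(\ell+\lambda)\,\Delta(\ell)/\Delta'(\ell),$$
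which has no pole at a zero of $\Delta$. So $\varphi$ is a polynomial in $\ell$. Since $\varphi=O(x)$, we get $\varphi=0$. Hence $h=0$ and all $B_n=0$.

If $u_{n+1}=0$, then $\beta_{n+1}\ne0$ by regularity, and (16) gives $u_{n+2}=0$. Thus all $u_n$ vanish. Then (15) shows that $v_n$ is constant, so $f$ is of type (M).

### 3.4. The case where no $u_n$ vanishes

By (19), $B_n/(u_{n+1}u_{n+2})$ is constant. By (16), the periodic sequence $\beta_n/u_n$ then has constant differences, so it is a constant $\beta$. Hence $B_n=2u_{n+1}u_{n+2}$, and (18) becomes
$$2(v_n-v_{n+2})=4h/u_{n+1}-4h/u_{n+2}.$$
Substituting (15) on the right gives $\beta(v_n-2v_{n+1}+v_{n+2})=0$.

Suppose $\beta\ne0$. Then the periodic sequence $v_n$ is constant, and (17) gives $u_{n+2}=u_n$. Comparing (14) at $n$ and $n+1$ gives $u_{n+1}=u_n$. So $f$ is of type (M).

Suppose $\beta=0$. Then $a_n=n^2u_n$. Equations (14), (15) and (17) become, for some constant $\kappa'$,

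$$u_n+u_{n+1}+v_n^2=\kappa,\qquad u_{n+1}(v_n+v_{n+1})=2h,\qquad u_nu_{n+1}+2hv_n=\kappa'.\tag{20}$$

This recursion is familiar from the continued fraction of the square root of a quartic [vdP]. As there, it is addition on a cubic. Consider
$$\mathcal C:\ \eta^2=\xi^3+\kappa\xi^2+\kappa'\xi+h^2,\qquad T=(0,h),\qquad U_n=(-u_n,\ h-u_nv_n).$$
By (20),
$$\xi^3+\kappa\xi^2+\kappa'\xi+h^2-(v_n\xi+h)^2=\xi(\xi+u_n)(\xi+u_{n+1}).$$
Together with the middle equation of (20), this shows that the line $\eta=v_n\xi+h$ meets $\mathcal C$ in $T$, $U_n$, and the reflection of $U_{n+1}$ in the $\xi$-axis. The intersection at $T$ is simple, so $T$ is a smooth point.

If some $U_n$ is singular, then it is a double intersection and lies on the $\xi$-axis, so $U_{n+1}=U_n$. By induction and periodicity all the $U_n$ coincide. Then $u_n,v_n$ are constant and $f$ is of type (M).

Otherwise $U_{n+1}=U_n+T$ in the group of smooth points of $\mathcal C$. This group is $\mathbb C/\Lambda$ for a discrete subgroup $\Lambda$, via $(\xi,\eta)=(\wp-\kappa/3,\ \wp'/2)$. Let $t,\theta$ correspond to $T,U_0$. Then $t$ and all $\theta_n$ lie outside $\Lambda$, and periodicity gives $Nt\in\Lambda$. In particular $\Lambda\ne0$.

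The sequences $u_n,v_n$ are now those of (8), and (13) gives (9). So $f$ has the same continued fraction as (3) for a suitable $\delta$. Hence $f$ is of type (Z$_N$). ∎

**Examples.** For $N=2$, the nonconstant solutions of (20) have $v_1=-v_0$. So, apart from (M), the solutions of the Bacher–Flajolet ansatz are
$$a_n=n^2u_{n\bmod 2},\qquad c_n=c+(-1)^n(n+\tfrac12)v_0,\qquad u_0u_1\ne0 .$$
The fraction (2) is the case $\eta^2=(\xi-1)^3+1$, $T=(0,0)$, $U_0=(1,-1)$.

An integral example of period 5 is given by (9) with
$$(u_0,\dots,u_4)=(4,24,3,-24,-12),\qquad(v_0,\dots,v_4)=(0,1,7,-8,6).$$

## 4. Proof of Theorem 2

The converse statement is clear from (3) and (9). For the direct statement, §4.1 gives an algebraic criterion for (1) to be periodic. In §4.3 we verify it under (a) by reduction modulo primes. In §4.4 we reduce (b) to (a).

### 4.1. A criterion for periodicity

Assume that $b_n$ and $c_n$ are quasi-linear mod $N$. For a quasi-polynomial $P$, write $P(\nu,r)$ for the polynomial in $\nu$ attached to the class $r\in\mathbb Z/N$. In particular $a(\nu,r)=\nu\,b(\nu,r)$.

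Let $P_k(n)$ be the coefficient of $s^{n-k}$ in $q_n$. Then $P_{-1}=0$ and $P_0=1$. Partial sums of quasi-polynomials mod $N$ are again quasi-polynomials mod $N$. So (5) shows inductively that each $P_k$ is a quasi-polynomial on $n\ge0$, and that, identically in $\nu$,

$$P_k(\nu+1,r+1)=P_k(\nu,r)-c(\nu,r)P_{k-1}(\nu,r)-a(\nu,r)P_{k-2}(\nu-1,r-1).\tag{21}$$

**Lemma 5.** *If $P_k(0,r)=0$ for all $k\ge1$ and all $r\in\mathbb Z/N$, then (1) is $N$-periodic.*

*Proof.* By (21) and induction on $j\ge0$, we have $P_k(j,r)=0$ for all $k>j$ and all $r$. The first step uses $a(0,r)=0$. Thus $P_k(\nu,r)$ is divisible by $\nu(\nu-1)\cdots(\nu-k+1)$, and
$$E_k(m)=\frac{P_k(m+k)}{(m+1)\cdots(m+k)}$$
is a quasi-polynomial in $m$. By (6),
$$x^m=\psi_m+\sum_{k\ge1}E_k(m)\psi_{m+k}.$$
Inverting this unitriangular system shows that each Taylor coefficient of $x^{-n}\psi_n$ is a quasi-polynomial in $n$. Therefore
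$$\psi_n=x^n\exp\sum_{k\ge1}l_k(n)x^k$$
with quasi-polynomials $l_k$ mod $N$.

Put $d_k(n)=l_k(n)-l_k(n-1)$. We claim that each $d_k$ is bounded. Multiplying (7) by $x/\psi_n$ gives
$$n+\sum_kk\,l_k(n)x^k=n\exp\Bigl(-\sum_kd_k(n)x^k\Bigr)+c_nx+b_{n+1}x^2\exp\Bigl(\sum_kd_k(n+1)x^k\Bigr).$$
Suppose $d_1,\dots,d_{k-1}$ are bounded. Since $b_n,c_n=O(n)$, the coefficient of $x^k$ gives
$$k\,l_k(n)+n\,d_k(n)=O(n).$$
Hence $|l_k(n)|\le|l_k(n-1)|+O(1)$, so $l_k(n)=O(n)$. The same relation then gives $d_k(n)=O(1)$, which proves the claim.

A bounded quasi-polynomial mod $N$ is $N$-periodic. So $\psi_n/\psi_{n-1}$ depends only on $n\bmod N$, and the lemma follows. ∎

### 4.2. Three standard facts

Below, $R$ denotes a finitely generated subring of $\mathbb C$.

**(F1)** The number of primes $p\le V$ for which there is a homomorphism $R\to\mathbb F_p$ is $\gg V/\log V$. Indeed, by the Nullstellensatz $R$ maps to a number field, and all but finitely many primes that split completely in that field qualify.

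**(F2)** (Eisenstein's theorem.) A series in $\mathbb C[[X]]$ that is algebraic over $\mathbb C(X)$ lies in $R[[X]]$ for some $R$.

**(F3)** Let $\wp$ belong to an elliptic curve $E$, and put $X=-2\wp/\wp'=x+\cdots$. We always take $R$ to contain $1/6$, the three roots of $4\xi^3-g_2\xi-g_3$, and the inverses of their differences. Then $-2/\wp'\in R[[X]]$ and $dx/dX\in1+XR[[X]]$ [S, IV.1]. So $\partial$ acts on $R[[X]]$.

Under a homomorphism $R\to\mathbb F_p$, the curve reduces to an elliptic curve, and
$$\partial^p=A\,\partial\quad\text{on }\mathbb F_p[[X]],\qquad\text{where }A=p+1-\#E(\mathbb F_p).$$
This is the standard description of the Hasse invariant [KM, §12.4], [S, V.4]. By Hasse's bound, $|A|\le2\sqrt p$. Also $A$ is even, because the reduced curve has a rational point of order 2.

### 4.3. Proof under hypothesis (a)

The series $g=f'/f$ is algebraic over $\mathbb C(X)$. By (F2) we may choose $R$ so that $g\in R[[X]]$ and $R$ contains the coefficients of the quasi-polynomials $b$ and $c$. Fix a homomorphism $R\to\mathbb F_p$, with kernel $\mathfrak m$.

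The next lemma combines a congruence of Kummer type with the fact, exploited by Flajolet [F], that a Jacobi fraction terminates modulo a divisor of a numerator.

**Lemma 6.** *There is $C\in R$ such that, for every positive multiple $n$ of $p$, the polynomial $q_n$ divides a power of $\Pi(s)=s^p-As-C$ modulo $\mathfrak m$.*

*Proof.* Let $\mathcal D=\partial+g$, acting on $R[[X]]$. Then $L(Q)$ is the constant term of $Q(\mathcal D)1$. Choose $C$ so that $\Pi(\mathcal D)1\in XR[[X]]$.

In characteristic $p$, Leibniz's rule gives $\mathcal D^pG=\partial^pG+G\,\mathcal D^p1$ for every series $G$. By (F3),
$$\Pi(\mathcal D)G\equiv G\cdot\Pi(\mathcal D)1\pmod{\mathfrak m}.$$
Since $\Pi(\mathcal D)$ is a differential operator of order $p$, it maps $X^mR[[X]]$ into
$$X^{m+1}R[[X]]+\mathfrak m\,X^{\max(m-p,0)}R[[X]].$$
Hence it maps $I_j$ into $I_{j+1}$, where
$$I_j=\sum_{(p+1)i+m\ge j}\mathfrak m^iX^mR[[X]].$$
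Taking constant terms,
$$L(\Pi^jQ)\in\mathfrak m^{\lceil j/(p+1)\rceil}\qquad\text{for all }Q\in R[s].$$

Expand $\Pi^j=\sum_i\alpha_{ji}q_i$ with $\alpha_{ji}\in R$. Then $\omega_i\alpha_{ji}=L(\Pi^jq_i)$. By the Artin–Rees lemma, $\mathfrak m^M\cap\omega_iR\subset\omega_i\mathfrak m$ for large $M$. Since $R$ is a domain and $\omega_i\ne0$, we get $\alpha_{ji}\in\mathfrak m$ for all $i<n$ once $j$ is large.

Finally, $a_n=nb_n\in\mathfrak m$. So (5) shows that, modulo $\mathfrak m$, $q_n$ divides every $q_i$ with $i\ge n$. Hence it divides $\Pi^j$. ∎

We now verify the hypothesis of Lemma 5. Suppose it fails for some $r$, and take the least $k\ge1$ with $\varepsilon:=P_k(0,r)\ne0$. Enlarge $R$ to contain $1/\varepsilon$ and the coefficients of $P_1,\dots,P_k$.

Take any homomorphism $R\to\mathbb F_p$ with $p>\max(k,N)$. Choose $n>0$ with $p\mid n$ and $n\equiv r\pmod N$. Then $P_j(n)\equiv P_j(0,r)$ for $j\le k$, so in $\mathbb F_p[s]$
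$$q_n(s)=s^n+\varepsilon s^{n-k}+\text{lower terms}.$$

The roots of $\Pi$ in $\overline{\mathbb F}_p$ form a set $s_0+\mathbb F_p\Omega$, where $\Omega^{p-1}=A$. Since $p\mid n$ and $p>k$, we also have
$$q_n(s+s_0)=s^n+\varepsilon s^{n-k}+\text{lower terms}.$$
By Lemma 6, all roots of this polynomial lie in $\mathbb F_p\Omega$. Hence $\varepsilon\in\mathbb F_p\Omega^k$. As $\varepsilon\in\mathbb F_p^\times$, we get $\Omega^k\in\mathbb F_p^\times$, and therefore
$$A^k\equiv1\pmod p .$$

By (F3), every such prime $p\le V$ thus divides the nonzero integer
$$\prod_{j\text{ even},\ |j|\le2\sqrt V}(j^k-1).$$
This integer has $O(\sqrt V\log V)$ prime factors, which contradicts (F1).

So Lemma 5 applies, and by Theorem 1, $f$ is of type (M) or (Z$_N$). In both cases $g$ is meromorphic on $\mathbb C$, and it is nonconstant because $g'(0)=a_1\ne0$. Being algebraic over $\mathbb C(\wp)$, it has only finitely many translates under the period lattice of $\wp$. So $g$ is doubly periodic.

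For type (M), and for $\Lambda$ of rank 1, §3.1 shows that $g$ is a rational function of $x$ or of one exponential. A nonconstant function of this kind is not doubly periodic. Hence $f$ is of type (Z$_N$) with $\Lambda$ of rank 2. ∎

### 4.4. Hypothesis (b) implies hypothesis (a)

Under (b), $f'/f$ is elliptic. It remains to show that $u_n=a_n/n^2$ is periodic and that $c_n$ is quasi-linear.

**Step 1: $u_n$ is periodic.** Put $\chi_n=\psi_n/f=X^n+\cdots$, and let $Y=X(y)$. By (1),

$$H:=\frac{f(x+y)}{f(x)f(y)}=\sum_{n\ge0}u_1\cdots u_n\,\chi_n(X)\chi_n(Y).\tag{22}$$

This is the triangular factorization of the matrix of Taylor coefficients of $H$ in $X,Y$. So the leading $n\times n$ minor of that matrix is $\prod_{j=1}^{n-1}u_j^{\,n-j}$. Since $H$ is analytic at the origin, this minor is at most $e^{O(n^2)}$ in absolute value.

The quasi-polynomial $u_j$ never vanishes, so $|u_j|$ is bounded away from $0$. If it were nonconstant on some residue class, the logarithm of the absolute value of the minor would be $\gg n^2\log n$. So $u_n$ is periodic.

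**Step 2: power sums of the zeros of $q_{Np}$ vanish modulo $\mathfrak m$.** The function $H$ is doubly periodic in each variable. It is therefore a rational function on $E\times E$, and it is regular at the origin. Since $X$ and $-2/\wp'$ are affine coordinates on $E$ near the origin, (F3) gives $H\in R[[X,Y]]$ for some $R$.

Enlarge $R$ to contain all $u_n^{\pm1}$ and the coefficients of $c$. The pivots in (22) are then units, so Gaussian elimination gives $\chi_n\in R[[X]]$ for all $n$.

Take a homomorphism $R\to\mathbb F_p$ with kernel $\mathfrak m$, and let $n=Np$. By (6), the coefficient of $q_m$ in $q_n'$ is
$$\frac{(q_n'(\partial)\psi_m)(0)}{m!}=\frac{\bigl(q_n(\partial)(x\psi_m)\bigr)(0)}{m!}=\frac{n!}{m!}\cdot\bigl(\text{coefficient of }\chi_n\text{ in }x\chi_m\bigr).$$
By (F3), the coefficients of $X^j$ in $x$ lie in the localization $R_{\mathfrak m}$ for $j<p$. So the displayed quantity vanishes modulo $\mathfrak m$ when $n-p<m<n$. Thus $q_n'$ has degree at most $n-p$ modulo $\mathfrak m$.

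Let $S_k$ be the $k$-th power sum of the zeros of $q_n$. From $q_n'/q_n=\sum_kS_ks^{-k-1}$ we obtain

$$S_k\equiv0\pmod{\mathfrak m}\qquad(0\le k\le p-2).\tag{23}$$

**Step 3: $c_n$ is quasi-linear.** The argument follows Hermite's criterion for permutation polynomials. Suppose $D=\max_r\deg c(\nu,r)\ge2$, and let $\gamma_r$ be the coefficient of $\nu^D$ in $c(\nu,r)$.

Enlarge $R$ to contain a primitive $D$-th root of unity, and a $D$-th root and the inverse of each nonzero $\gamma_r$. Take $R\to\mathbb F_p$ with $p>\max(D,N)$. Then $k=(p-1)/D$ is an integer with $1\le k\le p-2$, and $\gamma_r^k\equiv1$ whenever $\gamma_r\ne0$.

Let $J$ be the infinite tridiagonal matrix with $J_{ii}=c_i$, $J_{i,i+1}=1$ and $J_{i+1,i}=a_{i+1}$. Its leading $n\times n$ block has characteristic polynomial $q_n$. For $n=Np$ we have $a_n\equiv0$, so
$$S_k\equiv\sum_{i=0}^{Np-1}(J^k)_{ii}.$$

The entry $(J^k)_{ii}$ is a sum over closed paths of length $k$. Because $a_0=0$, it is given for all $i\ge0$ by one quasi-polynomial with coefficients in $R$. Because $\deg a=2<2D$, on the class $r$ it equals $\gamma_r^k\,i^{p-1}$ plus terms of lower degree.

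The indices $i<Np$ in a given class run once through $\mathbb F_p$. The sum $\sum_{i\in\mathbb F_p}i^j$ is $0$ for $0\le j<p-1$ and is $-1$ for $j=p-1$. Therefore
$$S_k\equiv-\#\{r:\gamma_r\ne0\}\not\equiv0 .$$
This contradicts (23). So (a) holds, and Theorem 2 is proved. ∎

## 5. Proof of Corollary 3

By Mazur's theorem [Ma], the torsion groups of elliptic curves over $\mathbb Q$ are exactly $\mathbb Z/m$ with $m\le10$ or $m=12$, and $\mathbb Z/2\times\mathbb Z/2m$ with $m\le4$.

**Necessity.** Type (M) has period 1 and contains no elliptic function. Otherwise we are in the last case of §3.4. The $u_n=a_n/n^2$ are rational, and so are the $v_n$, by (13) applied successively to $n=1,2,\dots$. Hence $\mathcal C$, $T$ and $U_0$ are defined over $\mathbb Q$, and the least period $N$ is the order of $T$.

If $\mathcal C$ is smooth, Mazur's theorem gives $N\le10$ or $N=12$. If $\mathcal C$ is nodal, its smooth rational points embed in the multiplicative group of a field of degree at most 2. Then $N\in\{2,3,4,6\}$.

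Now let $f$ be an ordinary elliptic function. Its periods preserve its pole set $-t+\Lambda$, so they form a subgroup of finite index $M$ in $\Lambda$, and $\Lambda$ has rank 2. Then $f^M$ is $\Lambda$-periodic, with divisor $M(-t-\theta)-M(-t)$. So $M\theta\in\Lambda$.

Thus $U_0$ is a rational torsion point outside $\langle T\rangle$. The nontrivial proper cyclic subgroups of Mazur's groups have orders $2,3,4,5,6,8$.

**Existence.** Take $E/\mathbb Q$ with a rational point $T$ of order $N$ and a rational point $U\notin\langle T\rangle$. Let $t,\theta$ correspond to $T,U$. Then (8) and (9), with $\delta$ chosen so that $c_0=0$, give $f\in\mathbb Q[[x]]$ of least period $N$. For $N=7,9,10,12$, use a curve of positive rank with a rational point of order $N$. Such curves exist by [AM, Mo].

For $N=2,3,4,5,6,8$, we can take $U$ of finite order $M$, using the torsion groups $\mathbb Z/12$, $\mathbb Z/10$ and $\mathbb Z/2\times\mathbb Z/8$. Let $G\in\mathbb Q(E)$ have divisor $M(-T-U)-M(-T)$ and value 1 at the origin. Then $f=G^{1/M}$ lies in $\mathbb Q[[x]]$ and has the form (3). Its multipliers are roots of unity, so it is an ordinary elliptic function. ∎

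## 6. Proof of Theorem 4

Put $\bar f(x)=f(-x)$. Then $f'=-\bar f^{\,d-1}$ and $\bar f'=f^{d-1}$, so $f^d+\bar f^{\,d}=2$. Following the choice made in [BF] for $d=3$, set
$$S=1-f\bar f=dx^2+\cdots,\qquad G=\bar f^{\,d-1}-f=dx+\cdots .$$
Then $S'=2\bar f^{\,d}-2=2-2f^d$, and direct substitution gives
$$f'=-f-G,\qquad G'=G+\bigl(1+(d-1)(1-S)^{d-2}\bigr)f,$$
$$S'f=2G-2S(f+G),\qquad S'G=2SG+2\bigl(1+S-(1-S)^{d-1}\bigr)f .$$

Define $\psi_{2k}=fS^k/d^k$ and $\psi_{2k+1}=GS^k/d^{k+1}$, so that $\psi_n=x^n+\cdots$. Differentiate these using the four identities above and $(d-1)\binom{d-2}{j}=(j+1)\binom{d-1}{j+1}$. This gives
$$\psi_n'=n\psi_{n-1}-(n+1)\psi_n-d(n+1)\psi_{n+1}\qquad(n\text{ even}),$$
$$\psi_n'=n\psi_{n-1}+n\psi_n-\sum_{j=1}^{d-2}(-d)^{j-1}\binom{d-1}{j+1}(n+j)\,\psi_{n+2j-1}\qquad(n\text{ odd}).$$

In terms of $\phi_n=\psi_n/n!$, these relations read
$$\phi_n'=\phi_{n-1}+\sum_{l\ge0}A_{n,l}\,\phi_{n+l},\qquad \phi_{-1}=0,$$
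where $A_{n,l}$ is $(n+l)!/n!$ times the coefficient of $\psi_{n+l}$ above.

Hence $\mu_m=\phi_0^{(m)}(0)$ is the total weight of the $m$-step paths from $0$ to $0$ on the nonnegative integers. A step $n\to n-1$ has weight 1, and a step $n\to n+l$ has weight $A_{n,l}$.

Let $F_n$ be the generating function of the paths from $n$ to $n$ that never go below $n$. A nonempty such path starts with a step $n\to n+l$. Cutting it at its subsequent first visits to $n+l-1,\dots,n$ gives
$$F_n=1+\sum_{l\ge0}A_{n,l}\,z^{l+1}F_{n+l}\cdots F_{n+1}F_n .$$
Dividing by $F_n$ yields the stated formulas. ∎

For example, $d=4$ gives the sequence $1,-1,-3,3,57,-153,-3339,\dots$, attached to a curve of genus 3.
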